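\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\def\AA{{\mathbb A}}
\def\CC{{\mathbb C}}
\def\OO{{\mathbb O}}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\Hcal{{\mathcal H}}
\def\Lcal{{\mathcal L}}
\def\Mcal{{\mathcal M}}
\def\Ocal{{\mathcal O}}
\def\Vcal{{\mathcal V}}
\def\glie{{\mathfrak g}}
\def\slin{{\mathfrak{sl}}}
\def\symp{{\mathfrak{sp}}}
\def\orth{{\mathfrak{so}}}
\def\abf{{\mathbf a}}
\def\bbf{{\mathbf b}}
\def\ssm{\smallsetminus}
\newcommand{\eps}{\varepsilon}
\newcommand\adj{\operatorname{adj}}
\newcommand\Bun{\operatorname{Bun}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\inj{\operatorname{Inj}}
\newcommand\GL{\operatorname{GL}}
\newcommand\SL{\operatorname{SL}}
\newcommand\tr{\operatorname{Tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
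\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{A Clifford theorem for conformal blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Conformal blocks embed in the cohomology of the $N$-point configuration space of the curve when $N$ is large. We find the optimal $N$, in every positive genus and at every level, for the special linear and the symplectic Lie algebras, and give a bound of the right order of magnitude for all simple Lie algebras.
\end{abstract}
\maketitle

\section*{Introduction}
Fix a simple complex Lie algebra $\glie$ and a level $\ell\ge 1$. Let $C$ be a compact Riemann surface of genus $g\ge 1$ and $P\subset C$ a nonempty finite set, each point $p$ of which carries an irreducible representation $V_p$ of $\glie$ of level at most $\ell$. We put $V:=\otimes_p V_p$. These data determine a finite dimensional space $\Vcal(C,P,V)$ of conformal blocks. A block $\xi$ has for every $N$ an $N$-point correlation function $\xi_N$, whose values are $N$-forms on the configuration space $\inj_N(C\ssm P)$ of $N$ distinct ordered points. Taking cohomology classes gives the map
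\[
\gamma_N:\Vcal(C,P,V)\to \Hom\big(\glie^{\otimes N}\otimes V,\,H^N(\inj_N(C\ssm P);\CC)\big)
\]
studied by Looijenga \cite{looij}, who built on work of Beilinson--Drinfeld \cite{bd}. His main theorem says that $\gamma_N$ is an embedding for large $N$, and he uses it to compare the WZW connection with a Gau\ss-Manin connection. The existence of $N$ is deduced there from the finite dimensionality of $\Vcal(C,P,V)$. This yields no value for $N$, and it allows $N$ to grow with the number of marked points.

We show here that $N$ can be chosen in terms of $\glie$, $\ell$ and $g$ alone, and we look for the best choice. Call the least $N$ with $\xi_N\neq 0$ the \emph{order} of $\xi$, and let $\nu(\glie,\ell,g)$ be the supremum of the orders of the nonzero blocks, taken over all $(C,P,V)$ of genus $g$. For $N\ge 2$, the map $\gamma_N$ is an embedding for all such data precisely when $N\ge\nu(\glie,\ell,g)$. Our main result, Theorem \ref{thm:exact}, computes this number in types $A$ and $C$:
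\[
\nu(\slin_n,\ell,g)=
\begin{cases}
\tfrac12 n\ell(g+1) & \text{for $g$ odd,}\\[2pt]
\tfrac12 n\ell g+\ell & \text{for $g$ even,}
\end{cases}
\qquad\qquad
\nu(\symp_n,\ell,g)=n\ell\lceil g/2\rceil .
\]
Here $n$ is the dimension of the standard representation, with $n\ge 3$ on the left, since $\slin_2=\symp_2$ is covered on the right. So the order is always at most $\frac12n\ell(g+1)$. Theorem \ref{thm:clifford} adds that in genus $\ge 2$ this bound is attained on the hyperelliptic curves of odd genus and on no others. For the block defined by the theta divisor of a line bundle $L$ of degree $g-1$, the bound gives back Clifford's inequality $h^0(L)\le\frac12(g+1)$, which explains the title.

For an arbitrary $\glie$, with dual Coxeter number $\check h$, Theorem \ref{thm:general} gives
\[
\nu(\glie,\ell,g)\le \kappa\ell g\qquad\text{and, if $g\ge2$,}\qquad
\nu(\glie,\ell,g)\le \ell\Big(\frac{g\dim\glie}{2\check h-1}+\check h-1\Big),
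\]
where $\kappa$ is an explicit constant, at most $5$ in the exceptional types. The first bound is off by a factor of at most $\frac52$ when $\ell$ is sufficiently divisible. We also find the exact value for $\orth_{2r}$ in odd genus $g\le(2r-5)/3$. For the orthogonal and exceptional algebras in general we have only these estimates (see Question \ref{quest:open}).

The starting point is that the first nonzero correlation function of a block has no poles. It is therefore a polynomial on $\glie\otimes H^1(C,\Ocal_C)$, and integrability forces this polynomial to have degree at most $\ell$ in many directions. Passing to leading terms in this way is the usual method for proving that spaces of blocks are finite dimensional; see \cite{TUY} and \cite{gn}. In genus one the polynomials in question make up the dual of Zhu's $C_2$-algebra. Its graded structure was found in type $A$ by Feigin--Feigin--Littelmann \cite{ffl} and in type $C$ by Feigin--Littelmann \cite{fl}. For classical $\glie$ the genus one case of our degree bounds also follows from the description by Baur--Draisma \cite{baur} of the secant varieties of the minimal nilpotent orbit. For $\slin_2$ at level one, our question is close to that of the multiplicities of second order theta functions at the origin, studied for instance in \cite{pp}. We know of no earlier determination of $\nu$ in higher genus.

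The paper is organized as follows. Section \ref{sect:order} relates the order to $\gamma_N$ and degenerates the canonical curve to a rational normal curve. This leaves us with a question about polynomials in $g$ elements of $\glie$.

Section \ref{sect:secant} treats that question by means of secant varieties, using a theorem of Cohen--Steinbach--Ushirobira--Wales \cite{csuw} and an argument of Blomenhofer--Casarotti \cite{bc}. This gives the general bounds and settles type $C$.

For dimension reasons, secant varieties cannot settle type $A$ in large genus. Section \ref{sect:pairs}, which is the heart of the paper, replaces them by a variety of pairs of matrix polynomials with the same determinant. The bound then comes from an extension of functions across codimension two.

In Section \ref{sect:main} we construct blocks of high order from theta functions and draw our conclusions.

\subsubsection*{Conventions and notation}
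We work over $\CC$ and ignore Tate twists. We write $G$ for the simply connected group of $\glie$ and $\OO\subset\glie$ for the orbit of a long root vector. This is a cone of dimension $2\check h-2$ \cite{wang}. The invariant form $(\,,\,)$ on $\glie$ is normalized so that long roots have square length $2$. Throughout,
\[
m:=\lceil g/2\rceil .
\]
We count the curves of genus one as hyperelliptic.

\section{The order of a conformal block}\label{sect:order}

\subsection{Correlation functions}
Let $\Hcal_p\supset V_p$ be the irreducible integrable module of level $\ell$ generated by $V_p$. By definition, $\Vcal(C,P,V)$ is the space of linear forms on $\otimes_p\Hcal_p$ that are invariant under $\glie\otimes\CC[C\ssm P]$. The correlation function $\xi_N$ of a block $\xi$ is a linear map, equivariant for the symmetric group, from $\glie^{\otimes N}\otimes V$ to the rational sections of $\Omega_C^{\boxtimes N}$ that are regular on $\inj_N(C\ssm P)$. We use the following standard properties (\cite[\S2]{TUY}, \cite[\S4]{looij}).
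\begin{enumerate}
\item[(a)] The value of $\xi$ on $X_1f_1\cdots X_Nf_N\,v$, where the $X_if_i$ lie in the loop algebra at $P$ and $v\in V$, is the iterated residue at $P$ of $f_1(z_1)\cdots f_N(z_N)\,\xi_N(X_1\otimes\cdots\otimes X_N\otimes v)$.
\item[(b)] Along $z_1=p$, the form $\xi_N(X\otimes w)$ has at most a simple pole, with residue $\xi_{N-1}(X^{(p)}w)$, where $X^{(p)}$ acts on the factor $V_p$. Along $z_1=z_2$, the polar part of $\xi_N(X\otimes Y\otimes w)$ is
\[
\frac{\ell\,(X,Y)\,dz_1dz_2}{(z_1-z_2)^2}\,\xi_{N-2}(w)+\frac{dz_1}{z_1-z_2}\,\xi_{N-1}([X,Y]\otimes w).
\]
\item[(c)] For $X\in\OO$, the form $\xi_N(X^{\otimes(\ell+1)}\otimes w)$ vanishes along $z_1=\cdots=z_{\ell+1}$.
\end{enumerate}
Property (c) is obtained by adding a point with the trivial representation, since $(Xt^{-1})^{\ell+1}$ kills the vacuum vector.

\begin{definition}
The \emph{order} of $\xi$ is the least $N$ for which $\xi_N\ne0$. We let $\nu(\glie,\ell,g)$ be the supremum of the orders of all nonzero blocks in genus $g$.
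\end{definition}

By (a), only the zero block has infinite order. Since $\xi_N$ has double poles, it is not obvious that its cohomology class is nonzero when $\xi_N$ is. So we check this first.

\begin{proposition}\label{prop:kernel}
For $N\ge2$, the kernel of $\gamma_N$ consists of the blocks of order $>N$.
\end{proposition}
\begin{proof}
Suppose that $\gamma_N(\xi)=0$ and that $\xi$ has order $r\le N$. By (b), the form $\xi_N((X\otimes Y-Y\otimes X)\otimes w)$ has a simple pole along $z_1=z_2$ with residue $2\xi_{N-1}([X,Y]\otimes w)$. The residue is defined on cohomology and $[\glie,\glie]=\glie$, so $\gamma_{N-1}(\xi)=0$. Repeating this gives $\gamma_j(\xi)=0$ for $1\le j\le N$.

If $r\ge1$, then by (b) the values of $\xi_r$ are regular on $C^r$. A nonzero regular form on a smooth projective variety has a nonzero class on every dense Zariski open subset, and so we have a contradiction.

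Let $r=0$. The values of $\xi_1$ are exact and have simple poles, hence are zero. Choose a standard system of loops $a_i,b_i$ on $C$ that avoid $P$. Let $\omega_i$ be the normalized abelian differentials, $\tau$ the period matrix and $B$ the fundamental bidifferential. The latter has zero $a$-periods and $\int_{b_i}B=2\pi\sqrt{-1}\,\omega_i$ \cite[Ch.~II]{fay}. By (b), some value of $\xi_2$ has the form $cB+\sum c_{ij}\omega_i\boxtimes\omega_j$ with $c\ne0$. Let a prime denote a disjoint parallel copy of a loop. Integration over the tori $a_i\times a_j'\subset\inj_2(C\ssm P)$ gives $c_{ij}=0$. Integration over $b_1\times b_1'$ then gives $c\tau_{11}=0$, which is impossible.
\end{proof}

\begin{remark}
The logarithmic companion $\gamma'_N$ in \cite{looij} is given by logarithmic forms $\xi'_N$. These satisfy (b) without the double pole, and $\xi_N-\xi_N'$ is linear in $\xi'_0,\dots,\xi'_{N-2}$. So both sequences have the same order. The argument above then shows that $(\gamma'_0,\gamma'_N)$ has the same kernel as $\gamma_N$. We can omit $\gamma_0'$ if some $V_p$ is nontrivial, for then $\xi_0$ is determined by the residues of $\xi_1$.
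\end{remark}

\subsection{Leading forms}
Let $Z$ be a cone in a vector space. We say that a polynomial $f$ on that space has \emph{level $\le\ell$ along $Z$} if $\partial_y^{\ell+1}f=0$ for all $y\in Z$. This is a closed condition on the pair $(f,y)$. It implies that for $y_1,\dots,y_k\in Z$,
\begin{equation}\label{eqn:level}
f(x+c_1y_1+\cdots+c_ky_k)\ \text{ has degree $\le\ell$ in each $c_i$.}
\end{equation}

Put $W:=H^0(C,\Omega_C)^*$. Let $Z_C\subset\glie\otimes W$ consist of the tensors $y\otimes w$ with $y\in\OO$ and $w$ in the cone over the canonical image of $C$.

\begin{lemma}\label{lemma:leading}
If $C$ carries a block of order $N$, then there is a nonzero form of degree $N$ on $\glie\otimes W$ of level $\le\ell$ along $Z_C$.
\end{lemma}
\begin{proof}
By (b), $\xi_N$ has no poles. For suitable $v\in V$, the map $\xi_N(\,\cdot\otimes v)$ is therefore a nonzero symmetric tensor in $(\glie^*\otimes H^0(C,\Omega_C))^{\otimes N}$. Property (c) says that the associated form has level $\le\ell$.
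\end{proof}

We next get rid of the curve. Write the elements of $\glie^g=\glie\otimes\CC^g$ as $x=(x_0,\dots,x_{g-1})$ and give $x_j$ \emph{weight} $j$. Put $e(z):=(1,z,\dots,z^{g-1})$ and let $Z$ be the closure of $\{y\otimes e(z): y\in\OO,\ z\in\CC\}$. Our main object is
\[
I_N^\ell:=\{\text{forms of degree $N$ on $\glie^g$ of level $\le\ell$ along $Z$}\}.
\]
We regard $\CC^g$ as the space of binary forms of degree $g-1$, in such a way that the $e(z)$ are pure powers. Then $\glie^g$ is an irreducible representation of $G\times\SL_2$, and this group preserves $Z$. In particular, $I_N^\ell$ is graded by weight and is stable under the \emph{reversal} $f^*(x_0,\dots,x_{g-1}):=f(x_{g-1},\dots,x_0)$.

Let $t$ be a local coordinate at a point of $C$ that is not a Weierstra\ss\ point. There is a basis $\phi_0dt,\dots,\phi_{g-1}dt$ of $H^0(C,\Omega_C)$ with $\phi_j=t^j+O(t^{j+1})$. We call such a basis \emph{adapted} to the point. It identifies $\glie\otimes W$ with $\glie^g$.

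\begin{lemma}\label{lemma:degenerate}
Let $f\ne0$ be a form of degree $N$ and of level $\le\ell$ along $Z_C$. In an adapted basis, its part of lowest weight lies in $I^\ell_N$.
\end{lemma}
\begin{proof}
Let $w$ be the lowest weight. The form $\eps^{-w}f(x_0,\eps x_1,\dots,\eps^{g-1}x_{g-1})$ has degree $\le\ell$ in the direction $y\otimes(\eps^{-j}\phi_j(\eps z))_j$ for $y\in\OO$. Now let $\eps\to0$.
\end{proof}

\begin{corollary}\label{cor:reduction}
If $I^\ell_N=0$ for all $N>N_0$, then $\nu(\glie,\ell,g)\le N_0$. \hfill$\square$
\end{corollary}

\section{Secant varieties}\label{sect:secant}

\subsection{Bounds for an arbitrary Lie algebra}
Let $\sigma_k\subset\glie^g$ be the closure of the set of sums of $k$ elements of $Z$. It is irreducible. By Terracini's lemma, its dimension is that of the sum of the tangent spaces of $Z$ at $k$ general points.

\begin{lemma}\label{lemma:secant}
Every $f\in I_N^\ell$ has multiplicity $\ge N-k\ell$ along $\sigma_k$. So if $\sigma_k=\glie^g$, then $I_N^\ell=0$ for $N>k\ell$.
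\end{lemma}
\begin{proof}
If $y$ is a sum of $k$ elements of $Z$, then $f(x+cy)$ has degree $\le k\ell$ in $c$ by \eqref{eqn:level}. Hence $f(y+\eps x)=\eps^Nf(x+\eps^{-1}y)$ is divisible by $\eps^{N-k\ell}$.
\end{proof}

We define $\kappa=\kappa(\glie)$ by the following table.
\[
\begin{array}{c|ccccccc}
\glie & A_r & B_r\ (r\ge3) & C_r & D_r\ (r\ge4) & G_2 & F_4 & E_6,E_7,E_8\\ \hline
\kappa & r+1 & \max(r,4) & 2r & r & 3 & 4 & 5
\end{array}
\]
For classical $\glie$ the next result is contained in \cite{baur}, where a connection with \cite{csuw} is suggested.

\begin{proposition}\label{prop:kappa}
We have $\sigma_{\kappa g}=\glie^g$.
\end{proposition}
\begin{proof}
According to \cite{csuw}, a simply laced $\glie$ is generated as a Lie algebra by $\kappa$ elements of $\OO$. In the types $B_r$, $C_r$, $G_2$, $F_4$, the long roots define a subalgebra of type $D_r$, $A_1^r$, $A_2$, $D_4$ respectively (with $D_3=A_3$). So in all cases there are $y_1,\dots,y_\kappa\in\OO$ that generate a semisimple subalgebra of maximal rank. Their common centralizer is zero, and this centralizer is the orthogonal complement of $\sum_i[\glie,y_i]$. Hence the sum map $\OO^\kappa\to\glie$ is dominant. Finally, $\glie^g=\oplus_{i=1}^g\glie\otimes e(z_i)$ when the $z_i$ are distinct.
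\end{proof}

In large genus one does better by letting the points $z_i$ move. The proof below is the stationarity argument of \cite{bc}. We include it because we also need the case of equality.

\begin{proposition}\label{prop:stationary}
Let $g\ge2$ and let $k$ be minimal with $\sigma_k=\glie^g$. Then
\[
k\le\frac{g\dim\glie}{2\check h-1}+\check h-1,
\]
and in case of equality $\sigma_{k-1}$ is a hypersurface.
\end{proposition}
\begin{proof}
Put $D:=\dim Z=2\check h-1$ and let $T_0,T_1,\dots$ be tangent spaces at general points of $Z$. The numbers
\[
\delta_j:=\dim\sigma_j-\dim\sigma_{j-1}=D-\dim\big(T_0\cap(T_1+\cdots+T_{j-1})\big)
\]
are nonincreasing, and positive for $j\le k$.

Suppose that $\delta_j=\delta_{j+1}<D$. Then $U:=T_0\cap(T_1+\cdots+T_{j-1})$ is nonzero and equals $T_0\cap(T_1+\cdots+T_j)$. So $U$ does not change if we replace one of $T_1,\dots,T_{j-1}$ by another general tangent space. It therefore depends on $T_0$ only. As $T_0$ varies, these spaces $U$ span a nonzero subrepresentation of $\glie^g$ that lies in $T_1+\cdots+T_{j-1}$. By irreducibility, $\delta_j=0$.

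So each of the values $1,\dots,D-1$ occurs at most once among $\delta_1,\dots,\delta_k$. It follows that $g\dim\glie=\sum\delta_j\ge kD-\binom D2$, and equality forces $\delta_k=1$.
\end{proof}

\subsection{Hankel matrices and the symplectic case}\label{subsect:hankel}
In this subsection $\glie$ is $\slin_n$ or $\symp_n$, and $k:=nm$. We identify $\symp_n$ with the space of symmetric $n\times n$ matrices. In both cases $\OO$ then consists of the matrices of rank one in $\glie$. We put
\[
H(x):=(x_{i+j})_{0\le i,j<m},\qquad \Delta(x):=\det H(x).
\]
This block Hankel matrix has size $k$ and has rank $\le 1$ on $Z$, so that $\Delta^\ell\in I^\ell_{k\ell}$. The weight of $\Delta$ is $(m-1)k$.

Suppose given numbers $z_i$, columns $a_i$ and rows $b_i$ of length $n$, for $i=1,\dots,k$. We write $\abf$ for the $k\times k$ matrix whose $i$th column is made up of $a_i,z_ia_i,\dots,z_i^{m-1}a_i$. The matrix $\bbf$ has rows made from the $b_i$ in the same way. The next lemma is the matrix version of Gau\ss\ quadrature.

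\begin{lemma}\label{lemma:quadrature}
A general $(x_0,\dots,x_{2m-1})\in\glie^{2m}$ can be written as $x_j=\sum_{i=1}^kz_i^j\,a_ib_i$, with the $z_i$ distinct and with $\abf$ and $\bbf$ invertible. In particular $\Delta\ne0$. In the symplectic case the $a_ib_i$ are symmetric.
\end{lemma}
\begin{proof}
Put $H=H(x)$ and $H'=(x_{i+j+1})_{0\le i,j<m}$. For $x$ of the stated form we have $H=\abf\bbf$ and $H'=\abf\operatorname{diag}(z_i)\bbf$. Consider the open condition that $H$ be invertible and that $T:=H^{-1}H'$ have distinct eigenvalues. It is satisfied somewhere on $\glie^{2m}$: take distinct $z_i$ and let $a_ib_i$ run $m$ times over the matrix units $E_{c,c+1}$ ($c\in\ZZ/n$), or over the $E_{c,c}$ in the symplectic case.

Assume this condition, and let $\iota_j:\CC^n\to\CC^k$ be the inclusion of the $j$th block. For $j<m-1$ we have $T\iota_j=\iota_{j+1}$ and $\iota_j^\top HT=\iota_{j+1}^\top H$. Hence $x_j=\iota_0^\top HT^j\iota_0$ for $j<2m$. Let $T=\sum z_i\Pi_i$ be the spectral decomposition. The matrices $\iota_0^\top H\Pi_i\iota_0$ have rank $\le1$, and we write them as $a_ib_i$. Then $\abf\bbf=H$ is invertible. If $H$ and $H'$ are symmetric, then so are all $HT^j$, and hence so are the $H\Pi_i$.
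\end{proof}

\begin{proposition}\label{prop:sp}
For $\glie=\symp_n$ we have $I_N^\ell=0$ when $N>k\ell$. If $g\ge3$ is odd, then $I^\ell_{k\ell}=\CC\Delta^\ell$.
\end{proposition}
\begin{proof}
Since $g\le2m$, Lemma \ref{lemma:quadrature} gives $\sigma_k=\glie^g$, and Lemma \ref{lemma:secant} applies. This $k$ is minimal, as $\Delta$ vanishes on $\sigma_{k-1}$. We have $2\check h-1=n+1$, so for odd $g\ge3$ equality holds in Proposition \ref{prop:stationary}. Thus $\sigma_{k-1}$ is an irreducible hypersurface.

A form of degree $j<k$ that vanishes on $\sigma_{k-1}$ is zero, because its polarization vanishes on $Z^j$ and $Z$ spans $\glie^g$. So $\Delta$ is the reduced equation of $\sigma_{k-1}$. By Lemma \ref{lemma:secant}, every element of $I^\ell_{k\ell}$ is divisible by $\Delta^\ell$.
\end{proof}

\subsection{Even orthogonal algebras of large rank}
For $g=1$ the following is again a result of \cite{baur}.

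\begin{proposition}\label{prop:so}
If $\glie=\orth_{2r}$, $g=2m-1$ and $r>3m$, then $\sigma_{rm}=\glie^g$.
\end{proposition}
\begin{proof}
Let $U=U_1\oplus\cdots\oplus U_r$ be a sum of planes. Let $Q$ be general among the symmetric forms on $U$ for which each $U_\alpha$ is isotropic and each pairing $U_\alpha\times U_\beta\to\CC$ with $\alpha\ne\beta$ has rank $\le1$. These forms make up an irreducible family. It has a nondegenerate member: pair the second basis vector of $U_\alpha$ with the first of $U_{\alpha+1}$, for $\alpha\in\ZZ/r$. So $Q$ is nondegenerate and $\glie=\wedge^2U$. A generator $y_\alpha$ of $\wedge^2U_\alpha$ lies in $\OO$.

Choose general monic polynomials $q_\alpha=\prod_{i=1}^m(t-z_{\alpha i})$. We show that the tangent spaces of $Z$ at the $rm$ points $y_\alpha\otimes e(z_{\alpha i})$ span $\glie^g$. A linear form on $\glie^g$ is a polynomial $\eta(t)$ of degree $\le2m-2$ whose values are skew forms on $U$. Suppose that it kills these tangent spaces. Then $\eta|U_\alpha$ has $m$ double zeros and hence vanishes. Moreover, the element of $\glie$ that corresponds to $\eta(z_{\alpha i})$ under $Q$ centralizes $y_\alpha$. This means that there is an $s_{\alpha i}\in\slin(U_\alpha)$ with
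\[
\eta(z_{\alpha i})(u,v)=Q(s_{\alpha i}u,v)\qquad(u\in U_\alpha,\ v\in U).
\]

Fix $\alpha$. For $\beta\ne\alpha$, let $u_\beta$ span the line in $U_\alpha$ that is orthogonal to $U_\beta$. For $v\in U_\beta$, the polynomial $\eta(t)(u_\beta,v)$ vanishes at the roots of $q_\beta$, and its quotient by $q_\beta$ has degree $\le m-2$. We choose $v$ such that $Q(\,\cdot\,,v)=\det(\,\cdot\,,u_\beta)$ on $U_\alpha$. The residue theorem then gives
\[
\sum_{i=1}^m\frac{\det(s_{\alpha i}u_\beta,u_\beta)}{q_\alpha'(z_{\alpha i})\,q_\beta(z_{\alpha i})}=0 .
\]
This is a linear equation for $(s_{\alpha i})_i$, which lies in a space of dimension $3m$. Only the zero tuple satisfies it for all choices of $(u_\beta,q_\beta)$, because the $q_\beta(z_{\alpha i})$ can be prescribed at will. We have $r-1\ge3m$ general choices at our disposal, and so all $s_{\alpha i}$ vanish. Now $\eta|U_\alpha\times U_\beta$ has $2m$ zeros, whence $\eta=0$.
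\end{proof}

\section{Matrix polynomials with the same determinant}\label{sect:pairs}
In this section $\glie=\slin_n$ with $n\ge3$, and we keep the notation of Subsection \ref{subsect:hankel}. The summands $a_ib_i$ in Lemma \ref{lemma:quadrature} are now not traceless. Indeed, a general element of $\glie^g$ needs at least $(n^2-1)g/(2n-1)$ summands from $Z$, which for large $g$ is more than $k+1$. We shall instead treat the traces of the $a_ib_i$ as parameters. With these fixed, a summand can only go to infinity in a nilpotent direction, and there the level condition applies.

\subsection{A stratification}
Let $\Mcal$ be the affine variety, taken with its reduced structure, of pairs $(A,B)$ of monic $n\times n$ matrix polynomials in $t$ of degree $m$ with $\det A=\det B$. We denote this common determinant by $q$. It is monic of degree $k$. The group $\CC^\times$ acts on $\Mcal$ by $A(t)\mapsto\eps^mA(t/\eps)$, and likewise on $B$. All coefficients of $A$ and $B$ other than the leading ones have positive weight for this action, and $q(0)$ has weight $k$.

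Let $z$ be a root of $q$ of multiplicity $r$. Denote by $\lambda_j$ and $\mu_j$ the numbers of invariant factors of $A$ and of $B$ that are divisible by $(t-z)^j$, for $j\ge 1$. We call $(\lambda,\mu)$ the \emph{type} at $z$. So $\sum\lambda_j=\sum\mu_j=r$, and $\lambda_1$, $\mu_1$ are the coranks of $A(z)$, $B(z)$. We put
\[
\textstyle\chi_z:=\sum_j(\lambda_j^2+\mu_j^2)-r-1 .
\]
Then $\chi_z\ge r-1$, and $\chi_z\ge r+1$ if one of the coranks exceeds $1$. We stratify $\Mcal$ by the number of roots and their types. Let $\Mcal^\circ$ be the open stratum, where all roots are simple. Let $\Mcal'\supset\Mcal^\circ$ be the open set where all coranks are at most $1$.

\begin{lemma}\label{lemma:strata}
The variety $\Mcal$ is irreducible of dimension $(2n-1)k$ and $\Mcal^\circ$ is smooth. A stratum has codimension at least $\sum_z\chi_z$, and its intersection with $q(0)=0$ has codimension at least $1+\sum_z\chi_z$.
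\end{lemma}
\begin{proof}
Let $M_A$ be the quotient of the module of polynomial rows by the rows of $A$, and define $M_B$ in the same way with columns. These $\CC[t]$-modules have dimension $k$. Being monic, $A$ is determined by the kernel of $\CC[t]^n\to M_A$. The surjections onto $M_A$ form an open subset of $M_A^n$. The automorphism group of $M_A$ acts freely on them and has dimension $\sum_z\sum_j\lambda_j^2$. So the pairs with given roots and types depend on at most $2nk-\sum_z\sum_j(\lambda_j^2+\mu_j^2)$ parameters. Each root that is allowed to move adds one parameter. Hence a stratum has dimension at most $(2n-1)k-\sum_z\chi_z$, and we lose one more if a root is fixed at $0$.

A point of $\Mcal^\circ$ with ordered roots $z_1,\dots,z_k$ determines, up to scalars, nonzero columns $a_i$ and rows $b_i$ with
\[
A(z_i)a_i=0,\qquad b_iB(z_i)=0 .
\]
The rows of degree $<m$ map isomorphically onto $M_A$, and $u\mapsto(u(z_i)a_i)_i$ identifies $M_A$ with $\CC^k$. So $\abf$ is invertible, and similarly $\bbf$. Conversely, if the $z_i$ are distinct and $\abf$, $\bbf$ are invertible, then the displayed linear equations have a unique monic solution $(A,B)$, and it lies in $\Mcal^\circ$. So a finite \'etale cover of $\Mcal^\circ$ is a nonempty open subset of $(\AA^1\times\PP^{n-1}\times\check\PP^{n-1})^k$. Finally, $\Mcal$ is given by $k$ equations in $\AA^{2nk}$. Each of its components therefore has dimension $\ge(2n-1)k$ and must meet $\Mcal^\circ$.
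\end{proof}

We use $(z_i,a_i,b_i)$ as local parameters on $\Mcal^\circ$ and put $\beta_i:=b_ia_i$. The $\CC^\times$-action multiplies the $z_i$ by $\eps$ and fixes the $a_i$ and $b_i$. Near a point of $\Mcal'$ we can choose a constant column $u_0$ and a constant row $v_0$ such that
\begin{equation}\label{eqn:ab}
a(t):=\adj A(t)\,u_0\quad\text{and}\quad b(t):=v_0\adj B(t)
\end{equation}
are nonzero at all roots of $q$, where $\adj$ denotes the adjugate matrix. We then put $\beta(t):=b(t)a(t)$ and may take $a_i=a(z_i)$, $b_i=b(z_i)$.

Let us call a rational function on an irreducible affine variety \emph{weakly regular} if it is regular on the normalization. For this it suffices that the function be locally bounded outside a subset of codimension $\ge2$. Suppose that the variety is graded with coordinates of positive weight. Then a nonzero homogeneous weakly regular function has weight $\ge0$, and it is constant if its weight is $0$. This is seen from a homogeneous equation of integral dependence.

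\subsection{A lower bound for weights}
The following proposition is the key step. It says that among the functions with a prescribed vanishing along $z_1=\beta_1=0$, a power of $q(0)$ has the least weight.

\begin{proposition}\label{prop:weight}
Let $0\le s\le k-2m$ and let $F\ne0$ be a weakly regular function on $\Mcal$, homogeneous of weight $d$. Assume that at every point of $\Mcal^\circ$ where a root $z_1$ is zero, the analytic germ of $F$ lies in the ideal $(z_1^s,\beta_1)^\ell$. Then $d\ge\ell sk$, and in case of equality $F$ is a constant multiple of $q(0)^{\ell s}$.
\end{proposition}
\begin{proof}
We may assume $s\ge1$. Where $q(0)\ne0$, let $R=\sum_{j<s}R_jt^j$ be the Taylor polynomial at $t=0$ of $qB^{-1}A^{-1}$. Let $\tilde\Mcal$ be the closure of the graph of $R$ in $\Mcal\times\AA^{n^2s}$. It is irreducible of dimension $(2n-1)k$. Its coordinates have positive weight, because $R_j$ has weight $k-2m-j>0$. So it is enough to show that $F/q(0)^{\ell s}$ is weakly regular on $\tilde\Mcal$.

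This function is locally bounded where $q(0)\ne0$. On all of $\tilde\Mcal$ we have
\begin{equation}\label{eqn:congruences}
BR\equiv\adj A,\qquad RA\equiv\adj B,\qquad qR\equiv\adj B\adj A\pmod{t^s}.
\end{equation}
Consider a point of $\tilde\Mcal$ that lies over $\Mcal^\circ$ and has $z_1=0$. The last congruence shows that $\beta-q\,v_0Ru_0=t^s\psi$, where $\psi$ is a polynomial in $t$ whose coefficients are regular on $\tilde\Mcal$. Hence $\beta_1=z_1^s\psi(z_1)$. Since $q(0)$ is a unit times $z_1$, our hypothesis implies that $F/q(0)^{\ell s}$ is bounded near this point.

It remains to prove that the part of $\tilde\Mcal$ that lies over $\{q(0)=0\}\ssm\Mcal^\circ$ has codimension $\ge2$. We do this stratum by stratum. Let $r$ be the multiplicity and $(\lambda,\mu)$ the type of the root $0$. By \eqref{eqn:congruences}, a fiber of $\tilde\Mcal\to\Mcal$ lies in a translate of the space of $R$ modulo $t^s$ with $BR\equiv0\equiv RA$. We bring $A$ and $B$ in Smith form over $\CC[[t]]$, with diagonal entries $t^{e_i}$ and $t^{e'_i}$. This shows that the fiber has dimension at most
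\[
\textstyle\sum_{i,i'}\min(e_i,e'_{i'},s)\le\sum_j\lambda_j\mu_j .
\]

First suppose that $\lambda_1\ge2$ or $\mu_1\ge2$. By Lemma \ref{lemma:strata} the codimension in $\tilde\Mcal$ is at least
\[
\sum_j(\lambda_j^2+\mu_j^2-\lambda_j\mu_j)-r=\sum_j\binom{\lambda_j}2+\sum_j\binom{\mu_j}2+\frac12\sum_j(\lambda_j-\mu_j)^2 .
\]
If $\lambda=\mu$, then the first two sums on the right are both positive. If $\lambda\ne\mu$, then one of them is positive, and the last term is at least $1$ because $\sum\lambda_j=\sum\mu_j$. So the codimension is at least $2$.

Now suppose that $\lambda_1=\mu_1=1$, and put $r':=\min(r,s)$. The fibers have dimension at most $r'$. Choose $a$ and $b$ as in \eqref{eqn:ab}, nonzero at $t=0$. The summands of $M_A$ and $M_B$ at $0$ are copies of $\CC[t]/(t^r)$, and the surjections onto them are given up to units by $a$ and $b$. If the fiber is nonempty, then the last congruence in \eqref{eqn:congruences} gives $ba\equiv0\pmod{t^{r'}}$. For given $b$, these are $r'$ independent linear conditions on $a$ modulo $t^r$. They lower the parameter count of Lemma \ref{lemma:strata} by $r'$, which compensates for the fiber. So the codimension in $\tilde\Mcal$ is at least $1+\sum_z\chi_z$. This is at least $2$, since $q$ has a multiple root.
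\end{proof}

\subsection{The special linear case}
From now on we take
\[
s:=k-g-1 .
\]
As $n\ge3$ and $2m-1\le g\le2m$, we have $0\le s\le k-2m$. For a polynomial $p(t)$ of degree $\le s$ we define a rational map $x^p$ from $\Mcal$ to $\glie^g$ by
\begin{equation}\label{eqn:xp}
x^p:=\sum_{i=1}^k\frac{p(z_i)}{q'(z_i)}\,\frac{a_ib_i}{b_ia_i}\otimes e(z_i).
\end{equation}
Its components are indeed traceless: $\tr x^p_j$ is the sum of the residues of $t^jp\,dt/q$ in the affine line, and $j+s\le k-2$.

\begin{lemma}\label{lemma:dominant}
The images of the maps $x^p$ have a dense union in $\glie^g$.
\end{lemma}
\begin{proof}
Write a general $x\in\glie^g$ as $\sum a_ib_i\otimes e(z_i)$, using Lemma \ref{lemma:quadrature}, and define $p$ by $p/q=\sum_ib_ia_i/(t-z_i)$. The vanishing of $\tr x_0,\dots,\tr x_{g-1}$ says that $\deg p\le s$. If no $b_ia_i$ is zero, then $x$ is a value of $x^p$. In general, choose columns $u_i$ with $b_iu_i=1$. Replacing $a_i$ by $a_i+\eps u_i/q'(z_i)$ replaces $p$ by $p+\eps$, and so $x$ is a limit of such values.
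\end{proof}

We clear denominators by means of the rational function
\[
\rho:=\frac{\prod_i q'(z_i)\,b_ia_i}{\det\abf\,\det\bbf}
\]
on $\Mcal$. It has weight $k(k-1)-k(m-1)=k(k-m)$.

\begin{lemma}\label{lemma:regular}
For $f\in I_N^\ell$, the function $F_p:=\rho^\ell f(x^p)$ is weakly regular on $\Mcal$. Every point of $\Mcal^\circ$ has an analytic neighborhood, independent of $p$, on which $F_p$ lies in the ideal $(p(z_1),\beta_1)^\ell$.
\end{lemma}
\begin{proof}
Near a point of $\Mcal^\circ$, choose holomorphic columns $u_i$ with $b_iu_i=1$. The matrices $y_i:=(a_i-\beta_iu_i)b_i/q'(z_i)$ are traceless of rank $\le1$, and
\[
x^p=x'+\sum_i\frac{p(z_i)}{\beta_i}\,y_i\otimes e(z_i),
\]
where $x'$ is holomorphic with values in $\glie^g$. By \eqref{eqn:level}, $f(x^p)$ is a polynomial of degree $\le\ell$ in each of the quotients $p(z_i)/\beta_i$, with holomorphic coefficients. Since $\rho$ is a unit times $\prod\beta_i$, it follows that $F_p$ is holomorphic and lies in the stated ideal.

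Near a point of $\Mcal'$ we use \eqref{eqn:ab}. The map $u\mapsto ua$ induces a surjection, and hence an isomorphism, $M_A\to\CC[t]/(q)$. So it maps the rows of degree $<m$ isomorphically onto $\CC[t]/(q)$. Composing it with evaluation at the roots, we see that $\det\abf$ is a unit times $\prod_{i<j}(z_i-z_j)$. The same holds for $\det\bbf$. Hence $\rho$ is a unit times $\prod_i\beta(z_i)$ and is regular on $\Mcal'$. Where $\rho\ne0$, the component $x^p_j$ is the sum of the residues of $t^jp\,ab\,dt/(\beta q)$ at the roots of $q$. This is a contour integral and hence holomorphic.

So $F_p$ is locally bounded away from $\Mcal\ssm\Mcal'$ and from the zeros of $\rho$ on $\Mcal'\ssm\Mcal^\circ$. The first set has codimension $\ge 3$ by Lemma \ref{lemma:strata}. Conjugation of $A$ alone by $\GL_n$ preserves every component of $\Mcal'\ssm\Mcal^\circ$, and a general conjugation makes all $\beta(z_i)$ nonzero. Thus the second set has codimension $\ge2$.
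\end{proof}

\begin{proposition}\label{prop:sl}
If $I_N^\ell\ne0$, then $N\le k\ell$ for odd $g$ and $N\le(k+1)\ell$ for even $g$. For odd $g$ we have $I^\ell_{k\ell}=\CC\Delta^\ell$.
\end{proposition}
\begin{proof}
Let $f\in I^\ell_N$ be nonzero and homogeneous of weight $w$. Decompose $F_p=\sum_jF_{p,j}$ according to the weight on $\Mcal$. Each $F_{p,j}$ is weakly regular and depends on $p$ as a form of degree $N$. By Lemma \ref{lemma:dominant} there is a largest $d$ such that $F_{p,d}\ne0$ for some $p$. We fix such a $p$, which we can take monic of degree $s$. We shall bound $d$ from both sides.

\emph{The lower bound.} Put $p_\eps(t):=\eps^sp(t/\eps)$, so that $p_0=t^s$. If we act by $\eps$ on $\Mcal$ and replace $p$ by $p_\eps$, then $x^p_j$ is multiplied by $\eps^{s+j-k+1}=\eps^{j-g}$. It follows that
\begin{equation}\label{eqn:scaling}
\textstyle F_{p_\eps}=\sum_j\eps^{d_0-j}F_{p,j},\qquad\text{where } d_0:=w-gN+\ell k(k-m).
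\end{equation}
Hence $\eps^{d-d_0}F_{p_\eps}$ tends to $F_{p,d}$ as $\eps\to0$.

Near a point of $\Mcal^\circ$ with $z_1=\beta_1=0$, these two functions are part of a coordinate system. By Lemma \ref{lemma:regular}, for $i\le\ell$ the coefficient of $\beta_1^i$ in the Taylor series of $F_{p_\eps}$ is divisible by $p_\eps(z_1)^{\ell-i}$. The remainder in Weierstra\ss\ division depends continuously on $\eps$. So the coefficient of $\beta_1^i$ in $F_{p,d}$ is divisible by $z_1^{s(\ell-i)}$. Thus $F_{p,d}$ satisfies the hypothesis of Proposition \ref{prop:weight}, which is vacuous where $\beta_1\ne0$, and we get
\begin{equation}\label{eqn:lower}
d\ge\ell sk .
\end{equation}

\emph{The upper bound.} Let $\iota$ be the birational involution of $\Mcal$ that inverts the $z_i$ and keeps the $a_i$ and $b_i$. It reverses weights. Put $p^*(t):=t^sp(1/t)$. We have
\[
\textstyle\prod_{j\ne i}(z_i^{-1}-z_j^{-1})=(-1)^{k-1}q'(z_i)\,z_i^{2-k}\,(z_1\cdots z_k)^{-1}
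\]
and $s+g-1=k-2$. So \eqref{eqn:xp} gives $x^{p^*}_j\circ\iota=-q(0)\,x^p_{g-1-j}$. In terms of the reversal $f^*\in I_N^\ell$, this means that
\[
f(x^p)=(-q(0))^{-N}\cdot f^*(x^{p^*})\circ\iota .
\]
By Lemma \ref{lemma:regular} applied to $f^*$, all weights of $f^*(x^{p^*})$ are $\ge-\ell k(k-m)$. So all weights of $f(x^p)$ are $\le\ell k(k-m)-kN$, and
\begin{equation}\label{eqn:upper}
d\le2\ell k(k-m)-kN .
\end{equation}

Together, \eqref{eqn:lower} and \eqref{eqn:upper} give $N\le\ell(2k-2m-s)=\ell(k+g+1-2m)$. This is the first assertion.

Finally, let $g=2m-1$ and $N=k\ell$. Then $d=\ell sk$, and so $F_{p,d}$ is a nonzero multiple of $q(0)^{\ell s}$. The left hand side of \eqref{eqn:scaling} is a polynomial in $\eps$, so $d_0\ge d$. A computation gives $d_0-d=w-(m-1)N$, and hence $w\ge(m-1)N$. The same holds for the weight $(2m-2)N-w$ of $f^*$. So all of $I^\ell_N$ has weight $(m-1)N$, and $d_0=d$. Setting $\eps=0$ in \eqref{eqn:scaling}, we find $F_{t^s}=F_{p,d}$. The linear map $f\mapsto F_{t^s}$ therefore embeds $I^\ell_N$ in the line spanned by $q(0)^{\ell s}$. As $\Delta^\ell$ is a nonzero element of $I_N^\ell$, we are done.
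\end{proof}

\section{The optimal number of points}\label{sect:main}

\subsection{Blocks of high order}
In this subsection $C$ is hyperelliptic, with double cover $\pi:C\to\PP^1$, the set $P$ is a single point and $V$ is trivial. Let $\Bun_G$ be the smooth connected stack of $G$-bundles on $C$, and let $\Lcal$ be the positive generator of its Picard group. We need the following facts from \cite{bl}, \cite{knr} and \cite{ls}.

First, pull-back to the affine Grassmannian identifies $H^0(\Bun_G,\Lcal^\ell)$ with $\Vcal(C,P,V)$. Under this identification the order of a block is the multiplicity of the section at the trivial bundle, measured on a versal deformation. Indeed, let $Y_1,\dots,Y_j$ lie in the loop algebra, and reglue the trivial bundle at $P$ by $\prod(1+\eps_iY_i)$, where $\eps_i^2=0$. In a suitable trivialization of $\Lcal^\ell$, the coefficient of $\eps_1\cdots\eps_j$ in the value of the section on this family is $\xi(Y_1\cdots Y_jv)$, with $v$ the vacuum vector. Since the $Y_i$ give all tangent directions, the claim follows from (a).

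Second, let $U$ be a representation of $G$ of Dynkin index $\delta$, and let $L$ be a line bundle of degree $g-1$. The determinant of the cohomology of $E(U)\otimes L$ defines a section $\theta_L$ of $\Lcal^\delta$. It vanishes at $E$ precisely when $H^0(C,E(U)\otimes L)\ne0$. The standard representation has $\delta=1$ for $\slin_n$ and $\symp_n$, and $\delta=2$ for $\orth_n$ ($n\ge7$). In the orthogonal case, $\theta_L$ is the square of a section of $\Lcal$, its Pfaffian, when $L$ is a theta characteristic.

We shall use line bundles of degree $g-1$ with $h^0=m$. For odd $g$ we take the theta characteristic $\pi^*\Ocal(m-1)$. For even $g$ we take $L_x:=\pi^*\Ocal(m-1)(x)$ with $x\in C$.

\begin{proposition}\label{prop:theta}
Let $U$ have Dynkin index $\delta$, and let $u$ be the number of its nonzero weights, counted with multiplicity. Then $\Lcal^\delta$ has a nonzero section of order $\ge mu$. If $U$ has no zero weight, then $\theta_L$ is such a section for $L$ as above.
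\end{proposition}
\begin{proof}
Move $L$ in a general one-parameter family $L_\eps$. By Riemann's singularity theorem, this family meets the theta divisor with multiplicity $m$ at $\eps=0$. As $\det E(U)$ is trivial, the $\theta_{L_\eps}$ form a family of sections of the fixed line bundle $\Lcal^\delta$.

Let $E$ be induced from a general degree zero bundle for a maximal torus. Then $E(U)$ is a sum of $\dim U-u$ trivial line bundles and $u$ line bundles $M$ with $H^0(M\otimes L)=0$. Hence $\theta_{L_\eps}=\eps^j(\theta+O(\eps))$, with $\theta\ne0$ and $j\le m(\dim U-u)$. On the other hand, near $\eps=0$ and the trivial bundle, $\theta_{L_\eps}$ is the determinant of a matrix of size $m\dim U$ that vanishes at that point. So $\theta$ has order at least $m\dim U-j\ge mu$.
\end{proof}

In even genus, type $A$ allows a cancellation that gains one more.

\begin{proposition}\label{prop:even}
If $\glie=\slin_n$ with $n\ge3$ and $g=2m$, then $\Lcal$ has a nonzero section of order $\ge nm+1$.
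\end{proposition}
\begin{proof}
Let $U$ be the standard representation and let $x\ne x'$ be the points of a fiber of $\pi$, so that $L_x\otimes L_{x'}\cong\Omega_C$. Near the trivial bundle, $\theta_{L_x}$ is the determinant of a matrix of size $nm$ without constant term. The linear part of this matrix is the cup product with $\slin_n\otimes H^1(C,\Ocal_C)$. By Serre duality it is determined by the multiplication map $H^0(L_x)\otimes H^0(L_{x'})\to H^0(\Omega_C)$. The points $x$ and $x'$ are base points, and so this is the map
\[
H^0(\PP^1,\Ocal(m-1))^{\otimes2}\to H^0(\PP^1,\Ocal(2m-1)),\qquad \phi\otimes\psi\mapsto l\phi\psi,
\]
where the linear form $l$ vanishes at $\pi(x)$. It does not change when we exchange $x$ and $x'$. So a nontrivial linear combination of $\theta_{L_x}$ and $\theta_{L_{x'}}$ has order $\ge nm+1$.

To see that this combination is nonzero, note that $L_x\not\cong L_{x'}$. So there is a line bundle $M_1$ of degree zero with $H^0(M_1\otimes L_x)\ne0=H^0(M_1\otimes L_{x'})$. Take $M_2,\dots,M_n$ of degree zero and general subject to $\otimes_{i=1}^n M_i\cong\Ocal_C$. As $n\ge3$, each of them is a general line bundle. So $\theta_{L_x}$ vanishes at $\oplus_iM_i$ and $\theta_{L_{x'}}$ does not. Since $\theta_{L_x}\ne0$, the two sections are independent.
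\end{proof}

\subsection{The main theorems}
Recall that $m=\lceil g/2\rceil$.

\begin{theorem}\label{thm:exact}
For all $g\ge1$ and $\ell\ge1$,
\[
\nu(\glie,\ell,g)=
\begin{cases}
nm\ell & \text{if $\glie=\symp_n$, $n\ge2$,}\\
nm\ell & \text{if $\glie=\slin_n$, $n\ge3$, and $g$ is odd,}\\
(nm+1)\ell & \text{if $\glie=\slin_n$, $n\ge3$, and $g$ is even,}\\
rm\ell & \text{if $\glie=\orth_{2r}$, $r>3m$, and $g$ is odd.}
\end{cases}
\]
In each of these cases, $\gamma_N$ is an embedding for all $(C,P,V)$ of genus $g$ when $N\ge\nu(\glie,\ell,g)$. For smaller $N$ it has a kernel on every hyperelliptic curve with one marked point and trivial $V$.
\end{theorem}
\begin{proof}
The upper bounds follow from Corollary \ref{cor:reduction}, combined with Propositions \ref{prop:sp} and \ref{prop:sl} in the first three cases, and with Proposition \ref{prop:so} and Lemma \ref{lemma:secant} in the last. On a hyperelliptic curve they are attained by the $\ell$th power of a section of $\Lcal$. In the first two cases this section is $\theta_L$ and in the last case it is the Pfaffian of $\theta_L$, by Proposition \ref{prop:theta}. In the third case it is given by Proposition \ref{prop:even}. The assertions about $\gamma_N$ follow from Proposition \ref{prop:kernel}.
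\end{proof}

\begin{theorem}\label{thm:clifford}
Let $\glie$ be $\slin_n$ or $\symp_n$ and let $C$ have genus $g\ge2$. Every nonzero conformal block of level $\ell$ on $C$, for any $P$ and $V$, has order at most $\frac12n\ell(g+1)$. A block of this order exists if and only if $C$ is hyperelliptic and $g$ is odd.
\end{theorem}
\begin{proof}
In view of Theorem \ref{thm:exact}, we only have to show that $C$ is hyperelliptic if $g=2m-1\ge3$ and $C$ carries a block of order $N=nm\ell$. Let $f$ be the form given by Lemma \ref{lemma:leading}.

For two general points of $C$, there is a basis of $H^0(C,\Omega_C)$ whose $j$th member vanishes to order exactly $j$ at the first point and exactly $g-1-j$ at the second. We scale it to be adapted to the first point. After reversal and rescaling it is adapted to the second. By Propositions \ref{prop:sp} and \ref{prop:sl}, $I_N^\ell$ is spanned by $\Delta^\ell$, which has weight $(m-1)N$. Lemma \ref{lemma:degenerate} at the first point shows that the lowest weight of $f$ is $(m-1)N$. At the second point it shows that the highest weight of $f$ is $(g-1)N-(m-1)N=(m-1)N$. So $f$ equals its part of lowest weight and is a multiple of $\Delta^\ell$. Therefore the canonical image of $C$ lies in the cone
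\[
Y:=\{w\in\CC^g:\ \Delta\text{ has degree $\le1$ in the direction $y\otimes w$ for all $y\in\OO$}\}.
\]

It suffices to prove that $Y$ contains only pure powers, for then the canonical image is a rational curve. The cone $Y$ is closed, and it is stable under $\SL_2$ because $I^1_{nm}=\CC\Delta$ is. Suppose that it contains a binary form that is not a pure power. Degenerating by means of a torus that fixes one of its roots, we find that $Y$ contains a standard basis vector $e_j$ with $0<j<g-1$. By reversal we may take $j\le m-1$.

Choose an invertible matrix $X\in\glie$ and $y\in\OO$ with $\tr(X^{-1}y)=1$. For $\slin_n$, a cyclic permutation matrix and a suitable matrix unit will do, and for $\symp_n$ we take $X=1$ and $y=E_{1,1}$. Then $X^{-1}y$ is a projection of rank one. Writing $\Delta_1(w)$ for the scalar Hankel determinant $\det(w_{i+i'})_{0\le i,i'<m}$, we get
\[
\Delta(X\otimes w+c\,y\otimes e_j)=(\det X)^m\,\Delta_1(w)^{n-1}\,\Delta_1(w+ce_j).
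\]
But $\Delta_1$ has degree $j+1\ge2$ in $w_j$. This contradicts $e_j\in Y$.
\end{proof}

\begin{theorem}\label{thm:general}
For every simple $\glie$ and all $g,\ell\ge1$ we have $\nu(\glie,\ell,g)\le\kappa\ell g$. For $g\ge2$ we also have
\[
\nu(\glie,\ell,g)\le\ell\Big\lfloor\frac{g\dim\glie}{2\check h-1}+\check h-1\Big\rfloor .
\]
So $\gamma_N$ is an embedding for all $(C,P,V)$ of genus $g$ as soon as $N$ reaches either bound. On the other hand, $\nu(\glie,\ell,g)\ge\frac45\kappa\ell m\ge\frac25\kappa\ell g$ if $60$ divides $\ell$.
\end{theorem}
\begin{proof}
For the upper bounds, combine Corollary \ref{cor:reduction} and Lemma \ref{lemma:secant} with Propositions \ref{prop:kappa} and \ref{prop:stationary}. Proposition \ref{prop:kernel} gives the assertion about $\gamma_N$. For the lower bound we take powers of the section in Proposition \ref{prop:theta}. We let $U$ be the spin representation for $B_3$, the standard one for the other classical algebras, and the smallest nontrivial one for the exceptional algebras. Then $\delta$ divides $60$. The ratio $u/\delta$ equals $\kappa$ in the classical types, for $G_2$ (where it is $6/2$) and for $F_4$ (where it is $24/6$). For $E_6$, $E_7$, $E_8$ it is $27/6$, $56/12$, $240/60$. In all cases it is at least $\frac45\kappa$.
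\end{proof}

\begin{example}[Genus one]
The constant $\kappa$ cannot be lowered, except possibly for $E_8$: for all other $\glie$ we have $\nu(\glie,\ell,1)=\kappa\ell$ when $6$ divides $\ell$. The preceding proof leaves only $E_6$ and $E_7$ to be checked. For $g=1$ and trivial $V$, the dimension of the space of blocks is the number of dominant weights of level $\le\ell$ \cite{TUY}, and the leading forms are $G$-invariant elements of the spaces $I^\ell_N$. The quadratic invariant $Q$ has degree one in the directions of $\OO$.

For $E_6$ at level one there are three independent blocks. In degree $<5$ the only available leading forms are $1$ and $Q$, so some block has order $5$. For $E_7$ at level two there are six independent blocks. In each of the degrees $0,2,4,6,8$, the available leading forms span at most a line. This is because $Q^3\notin I^2_6$, and because $I^2_8$ contains no nonzero invariant multiple of $Q$, as $I^1_6=0$. So some block has order $10$. Now take powers.
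\end{example}

\begin{remark}
Our bounds hold for every curve. So in any family of pointed curves, the map $\gamma_N$ with $N\ge\max(2,\nu)$ realizes the conformal blocks as a subbundle of the Gau\ss-Manin bundle. The comparison of connections in \cite[\S5]{looij} then takes place in a configuration space whose dimension does not depend on the marked points or their representations. The same numbers bound the multiplicity at the trivial bundle of every generalized theta function of level $\ell$.
\end{remark}

\begin{question}\label{quest:open}
For $\orth_{2r}$ with $r\ge4$ and odd $g\ge3$, the Pfaffian and Theorem \ref{thm:general} give
\[
\frac{r(g+1)}2\le\frac{\nu(\orth_{2r},\ell,g)}\ell\le\frac{r(2r-1)}{4r-5}\,g+2r-3 .
\]
We have shown that the lower bound is the true value when $3g\le2r-5$. Is this so for all odd $g$? And what is $\nu$ for the exceptional algebras in genus $\ge2$?
\end{question}

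\end{document}
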